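\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,parskip}
\usepackage[in]{fullpage}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{A short proof of Grothendieck--Serre for constant groups over Pr\"ufer bases}
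\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Liu showed that, on a smooth scheme over a Pr\"ufer ring $R$, generically trivial torsors under a reductive $R$-group are Zariski semilocally trivial. We give a short proof in the same generality. Beyond foundational material, it quotes only the sectionwise constancy of torsors on the projective line, which the earlier proofs also use. Over a semilocal Pr\"ufer domain, we reduce the torsor to a maximal torus by intersecting two Lie algebras. In higher dimension, an incidence correspondence and a rational curve replace the presentation lemmas.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a reductive group scheme over a regular semilocal ring $A$. According to a conjecture of Grothendieck and Serre, a $G$-torsor that has a point over $\Frac A$ should have one over $A$. Guo and Liu \cite{GL23} proved this when $A$ is essentially smooth over a Dedekind ring and $G$ is \emph{constant}, that is, defined over that ring. They even allowed the base to be any \emph{Pr\"ufer} ring, meaning a ring whose local rings are valuation rings. The purpose of this article is to give a short proof of their theorem.

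\begin{thm}[{\cite[Theorem 1.1]{GL23}}; proved in \S\ref{sec:main}]\label{main}
Let $R$ be a Pr\"ufer ring, $X$ an irreducible, affine, smooth $R$-scheme, and $G$ a reductive $R$-group scheme. If $E$ is a generically trivial $G$-torsor over $X$, then $x^*E$ is trivial for every semilocal $R$-algebra $A$ and every $x\in X(A)$. In particular, $E$ is Zariski semilocally trivial, and every semilocal ring $A$ of $X$ satisfies
\[
\ker\bigl(H^1(A,G)\to H^1(\Frac A,G)\bigr)=\{*\}.
\]
\end{thm}

Like the earlier proofs, ours ends with the following theorem of Panin--Stavrova \cite{PS25}, in the form given to it by \v{C}esnavi\v{c}ius--Fedorov.

\begin{thm}[{\cite[Theorem 3.5]{CF23}}, numbered 3.6 in earlier versions]\label{P1}
If $G$ is a reductive group scheme over a semilocal ring $A$, then every $G$-torsor $\cE$ over $\bP^1_A$ satisfies $\cE|_{t=0}\simeq\cE|_{t=\infty}$.
\end{thm}

Everything else that we quote is foundational. In particular, we quote no case of the conjecture, not even that of tori or of discrete valuation rings. The argument is simpler than that of \cite{GL23} in three places.

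$\bullet$ \emph{Semilocal Pr\"ufer domains.} In \cite[\S3 and Appendix A]{GL23}, this case rests on the theorem for valuation rings \cite{Guo24}, and so on Bruhat--Tits theory. It also needs formal patching, weak approximation, and cohomological purity for tori. We show instead by linear algebra that the torsor reduces to a maximal torus (Proposition \ref{reduction}), and we treat tori with Hilbert's Theorem 90. No completion or approximation occurs.

$\bullet$ \emph{Descent to affine space.} In \cite[\S4]{GL23}, a variant of Lindel's lemma provides a carefully chosen \'etale map from an open of $X$ to $\bA^d_R$, where $d$ is the relative dimension of $X$. We descend instead to the space of \emph{all} systems of $d$ equations of given degrees (Proposition \ref{square}). The required \'etale square then comes from properness and Nakayama's lemma.

$\bullet$ \emph{Passage to the projective line.} In \cite[\S\S4--6]{GL23}, this takes a Gabber--Quillen presentation, a finite field trick, a reembedding of a relative curve, and a second patching. We restrict the torsor to one rational curve (Lemma \ref{curve}). Neither of our geometric steps treats finite fields, imperfect fields, or nonclosed points separately.

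\subsection{Known cases and earlier proofs}
We list only the work closest to ours and refer to \cite[\S1]{Liu26} for a fuller history.
\begin{enumerate}
\item The conjecture is due to Colliot-Th\'el\`ene--Sansuc \cite{CTS78,CTS87} for tori, to Nisnevich and Guo \cite{Nis84,Guo22} in dimension one, and to Fedorov--Panin and Panin \cite{FP15,Pan20} for rings containing a field. The geometric method originates with Colliot-Th\'el\`ene--Ojanguren \cite{CTO92}.
\item Panin and Stavrova \cite{PS24} gave another proof of Theorem \ref{main} for local $A$ over a discrete valuation ring of mixed characteristic. They quote the cases of dimension one and of equal characteristic, prove a Lindel--Ojanguren--Gabber lemma, and use a further presentation theorem when the residue field is finite.
\item Over Dedekind bases, nonconstant groups were treated in \cite{Ces22} (quasi-split groups), in \cite{CF23} (totally isotropic groups), and recently in general by Liu \cite{Liu26}. Liu starts from a family of torsors built in \cite{CF23} by means of a presentation lemma and the case of dimension one.
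\end{enumerate}
To our knowledge, \cite{GL23} contains the only previous proof over arbitrary Pr\"ufer rings.

\subsection{Outline of the proof of Theorem \ref{main}}
The plan is that of Guo and Liu. First, $E$ is trivial at the maximal points of the $R$-fibres of $X$, hence away from a fibrewise nowhere dense closed subset $Y$. Next, $E$ is transported to an open of a projective space, and extended there until the missing locus has codimension $\ge2$ in each fibre. This extension (\S\ref{sec:purity}) is the argument of \cite[th\'eor\`eme 6.13]{CTS79}, which was adapted to valuation rings in \cite[\S\S11.3--11.4]{GR18} and \cite[\S2]{GL23}. Finally, a rational curve joins a point where the torsor is $x^*E$ to a point where it is trivial.

Our other steps also have precedents. Grothendieck constructed maximal tori from regular elements of Lie algebras \cite[expos\'e XIV]{SGA3}, and \cite[Appendix A]{GL23} uses this to lift tori. What we have not seen elsewhere is its application to two integral models at once. The computation for tori follows the divisor method of \cite{CTS78}. The incidence correspondence is the one that defines the Chow form, and it is a universal version of the projections of \cite{Lin81,CTO92}. For infinite residue fields, Panin and Stavrova already conclude by restricting to lines \cite[\S1]{PS24}, and Liu \cite[\S3]{Liu26} avoids the missing locus of a torsor by using the graph of a map of high degree.

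\subsection{Notations and conventions}
Torsors are right torsors, cohomology of rings is \'etale, and $k_s$ is the residue field of a point $s$. The maximal points of a scheme are the generic points of its irreducible components. We use the basic theory of reductive group schemes from \cite{SGA3}: they split \'etale locally, their maximal tori are \'etale locally conjugate and are parametrized by a smooth scheme, and their Weyl groups are finite \'etale.

A module over a Pr\"ufer domain $R$ is flat if and only if it is torsion-free. We mostly work with $R$ of \emph{finite spectrum}. Then each $R_\fp$ has finite rank, each $\Spec R_\fp$ is open in $\Spec R$, and $R$-schemes of finite type are topologically Noetherian.

\section{Purity over a Pr\"ufer base}\label{sec:purity}

In this section, $R$ is a Pr\"ufer domain with finite spectrum and fraction field $K$. We call an open $U$ of a smooth $R$-scheme $X$ \emph{large} if it is dense in every $R$-fibre and $X_K\setminus U_K$ has codimension $\ge2$ in $X_K$. Our goal is Proposition \ref{extend}, for which we need three standard facts.

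\begin{lemma}\label{basic}
Let $X$ be a smooth $R$-scheme of finite type.
\begin{enumerate}
\item\label{gauss} If $\xi$ is a maximal point of the fibre of $X$ over $\fp$, then $\sO_{X,\xi}$ is a valuation ring with the same value group as $R_\fp$.
\item\label{hartogs} If $U\subset X$ is large, then $\sO(X)=\sO(U)$, and every section over $U$ of an $X$-affine scheme extends to $X$.
\item\label{closure} If the fibres of a locally closed subset $Y\subset\bP^n_R$ have dimension $\le\delta$, then so do those of its closure.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{gauss} For $X=\bA^d_R$, this is the ring of the Gauss valuation. In general, $X$ is locally \'etale over some $\bA^d_R$, and a local, essentially \'etale extension of a valuation ring is a valuation ring with the same value group \cite[0ASJ]{SP}.

\ref{hartogs} It suffices to treat functions, with $X=\Spec B$. By prime avoidance, some $\Spec B[1/g]\subset U$ contains the finitely many maximal points of the fibres. Then $g$ is a nonzerodivisor on each fibre, so it is a nonzerodivisor on $B$ and $B/gB$ is $R$-flat \cite[11.3.7]{EGA}. Hence $\sO(X)\to\sO(U)$ is injective, and $g$ is a nonzerodivisor on $B/rB$ for all $r\in R$. As $X_K$ is normal, any function on $U$ has the form $b/r$ with $b\in B$ and $0\ne r\in R$. Then $b$ vanishes in $(B/rB)[1/g]$, so $b\in rB$.

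\ref{closure} We may assume that $Y$ is irreducible and, after replacing $R$ by a quotient, that it dominates $\Spec R$. The graded pieces of the homogeneous coordinate ring of its reduced closure are finitely generated and torsion-free, hence free over each $R_\fp$. So all fibres of the closure have the Hilbert polynomial of the generic fibre, whose dimension is $\le\delta$.
\end{proof}

\begin{prop}\label{extend}
Let $G$ be a reductive $R$-group scheme. Every $G$-torsor over a large open $U\subset\bP^m_R$ extends to an open $U'\supset U$ whose complement has codimension $\ge2$ in every fibre of $\bP^m_R$.
\end{prop}

\begin{proof}
The group $G$ descends to a normal, finitely generated subring of $R$, so it is a closed subgroup of some $\GL_n$ \cite[Corollary 3.2]{Tho87}. The quotient $\GL_n/G$ is affine \cite[Theorem 9.4.1 and Corollary 9.7.7]{Alp14}. A $G$-torsor thus amounts to a vector bundle $\mathscr V$ of rank $n$ with a section of the relatively affine scheme $\mathrm{Isom}(\sO^n,\mathscr V)/G$. By Lemma \ref{basic}\ref{hartogs}, it is enough to extend $\mathscr V$.

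Extend $\mathscr V^\vee$ to a finitely presented module on $\bP^m_R$ \cite[01PI]{SP}, and let $\mathscr M$ be the dual of that module, so that $\mathscr M|_U=\mathscr V$. On an affine open $\Spec B$ lying over some $R_\fp$, dualizing a presentation gives an exact sequence
\[
0\to M\to B^a\to Q\to0\qquad\text{with}\quad M=\mathscr M(\Spec B),\quad Q\subset B^b.
\]
Both $M$ and $Q$ are torsion-free over $R$, hence $R$-flat. Now a finite module over a finite type algebra over a valuation ring is finitely presented as soon as it is flat over the valuation ring \cite[053E]{SP}. Applied to $Q$, this shows that $M$ is finitely generated, and applied to $M$, that $M$ is finitely presented.

Since $Q$ is $R$-flat, the sequence stays exact on each fibre. So the restriction of $\mathscr M$ to a fibre is torsion-free, hence free at the points of codimension $\le1$ of that fibre. By the fibral criterion of flatness \cite[11.3.10]{EGA}, $\mathscr M$ itself is free at these points. Take for $U'$ the open where $\mathscr M$ is locally free.
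\end{proof}

\section{Torsors on a semilocal Pr\"ufer domain}\label{sec:prufer}

This section proves the following special case of Theorem \ref{main}. We will apply it only at maximal points of fibres of positive dimension, where its hypothesis on residue fields is automatic.

\begin{thm}\label{prufer}
Let $R$ be a Pr\"ufer domain with finite spectrum and fraction field $K$, whose maximal ideals have infinite residue fields. If $E$ is a torsor under a reductive $R$-group scheme $G$ and $E(K)\ne\emptyset$, then $E(R)\neq\emptyset$.
\end{thm}

We start with the Cartan decomposition for split groups, which is classical for valuations of rank one \cite{BT72}. In any rank, it follows from Gaussian elimination with a largest pivot.

\begin{lemma}\label{cartan}
Let $V$ be a valuation ring of finite rank with infinite residue field $k$ and fraction field $L$. For a split reductive $V$-group $G$ with split maximal torus $T$, we have $G(L)=G(V)\,T(L)\,G(V)$.
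\end{lemma}

\begin{proof}
Let $B=TU$ and $B^-=TU^-$ be opposite Borel subgroups, and let $\Omega=U^-\times T\times U\subset G$ be the big cell. Let $\Delta\in\sO(G)$ send $x$ to the determinant of
\[
\Lie U\xrightarrow{\ \mathrm{Ad}(x)\ }\Lie G\longrightarrow\Lie G/\Lie B^-\simeq\Lie U.
\]
We have $\Delta(1)=1$ and $\Delta(b^-xb)=\Delta(b^-)\Delta(x)\Delta(b)$ for $b^-\in B^-$ and $b\in B$. Moreover, $\Delta$ vanishes on representatives of nontrivial elements of the Weyl group, because these make some positive root negative. By the Bruhat decomposition of the fibres, $\Omega$ is the locus where $\Delta$ is invertible.

Fix $g\in G(L)$ and consider the nonzero function $F(x,y)=\Delta(xgy)$ on $(G\times G)_L$. By Lemma \ref{basic}\ref{gauss}, there is a $c\in L^\times$ such that $F/c$ is a unit at the generic point of the closed fibre of $G\times G$. A neighbourhood of that point is dense in every fibre, so $F/c$ is regular on $G\times G$ by Lemma \ref{basic}\ref{hartogs}. As $k$ is infinite, $F/c$ is nonzero at some point of $\Omega(k)^2$, and this point lifts to $\Omega(V)^2$. Thus $|F|$ attains a nonzero maximum on $G(V)^2$, where $|\cdot|$ is the valuation written multiplicatively. Moving $g$ in its double coset, we may assume that
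\[
|\Delta(xgy)|\le|\Delta(g)|\ne0\qquad\text{for all }x,y\in G(V).
\]
In particular, $g=u^-tu\in\Omega(L)$. Since $G/B$ is proper and $G\to G/B$ has sections Zariski locally, we can also write $g=xb$ with $x\in G(V)$ and $b\in B(L)$. Then
\[
|\Delta(b)|=|\Delta(x^{-1}g)|\le|\Delta(g)|=|\Delta(x)|\,|\Delta(b)|,
\]
so $\Delta(x)$ is a unit and $x\in\Omega(V)$. The elements $g$ and $x$ have the same component in $U^-$, whence $u^-\in U^-(V)$. Writing $g=b^-y$ with $b^-\in B^-(L)$ and $y\in G(V)$, we find in the same way that $u\in U(V)$.
\end{proof}

\subsection{Regular elements}\label{regular}
Let $G$ be a reductive group scheme with centre $Z$. Put $\fg=\Lie(G/Z)$ and, for a maximal torus $T\subset G$, put $\ft=\Lie(T/Z)$. Consider the pairs $(T,v)$ in which $v\in\ft$ is not killed by any root at any geometric point. They form an open in a vector bundle over the scheme of maximal tori, hence a smooth scheme, whose relative dimension is the rank of $\fg$.

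The map $(T,v)\mapsto v$ is an open immersion into the vector bundle $\fg$. Indeed, this may be checked over an algebraically closed field \cite[17.9.5]{EGA}. There the map is \'etale because $[\fg,v]+\ft=\fg$. It is injective because the centralizer of $v$ in $G/Z$ has Lie algebra $\ft$, so that its identity component is $T/Z$.

We call the sections of this open $\fg^{\mathrm{reg}}\subset\fg$ \emph{regular}. A regular section determines a maximal torus of $G$, compatibly with base change and with isomorphisms of groups. If $T$ is split over a local ring with infinite residue field, then $\ft$ contains a regular element: each root belongs to a basis of the character lattice of $T/Z$, so its differential is nonzero in every characteristic.

\begin{prop}\label{reduction}
In the setting of Theorem \ref{prufer}, let $e\in E(K)$. There are a maximal torus $T\subset G$ and a $T$-torsor $E_0\subset E$ over $R$ such that $e\in E_0(K)$.
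\end{prop}

\begin{proof}
Let $H=\mathrm{Aut}_G(E)$, a reductive $R$-group, and let $\fg$ and $\fh$ be the Lie algebras of the adjoint groups of $G$ and $H$. A point $e'$ of $E$ over an $R$-algebra gives an isomorphism $c_{e'}\colon G\to H$ over that algebra, defined by $c_{e'}(g)(e')=e'g$. It satisfies $c_{e'g}=c_{e'}\circ\mathrm{int}(g)$. We intersect $\fg$ and $\fh$ by means of $c_e$, that is, we form the $R$-module
\[
\fl=\{(v,w)\in\fg\oplus\fh\ :\ c_e(v)=w\text{ in }\fh_K\}.
\]
Being a kernel, $\fl$ commutes with flat base change. We claim that it contains a pair with both $v$ and $w$ regular.

Let $\fm\subset R$ be a maximal ideal. Choose a local, essentially \'etale extension $R_\fm\to V$ that splits $G$ and trivializes $E$. By Lemma \ref{basic}\ref{gauss}, $V$ is a valuation ring of finite rank, and its fraction field is $L=V\otimes_RK$. Pick $e_0\in E(V)$. By Lemma \ref{cartan},
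\[
e=e_0\,g_1tg_2=(e_0g_1g_2)(g_2^{-1}tg_2)
\]
with $g_1,g_2\in G(V)$ and $t$ an $L$-point of a split maximal torus of $G_V$. In other words, $e=e_1t_1$ with $e_1\in E(V)$ and $t_1\in T_1(L)$ for some split maximal torus $T_1\subset G_V$. Since $t_1$ acts trivially on the corresponding $\ft_1\subset\fg_V$, the maps $c_e$ and $c_{e_1}$ agree on $\ft_1$. But $c_{e_1}$ is an isomorphism over $V$. So any regular $v\in\ft_1$ gives a pair $(v,c_{e_1}(v))\in\fl\otimes_RV$ with regular entries.

The image of $\fl$ in $(\fg\oplus\fh)\otimes_Rk_\fm$ is therefore a linear subspace that meets the open $\fg^{\mathrm{reg}}\times\fh^{\mathrm{reg}}$ after a field extension. As $k_\fm$ is infinite, it has a rational point in this open. The map $\fl\to\prod_\fm\fl/\fm\fl$ is surjective, so some $(v,w)\in\fl$ has regular entries at all closed points of $\Spec R$, and hence over $R$. This proves the claim.

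Let $T\subset G$ and $T'\subset H$ be the maximal tori determined by $v$ and $w$. From $c_e(v)=w$ we get $c_e(T_K)=T'_K$. Maximal tori are \'etale locally conjugate, so
\[
E'=\{e'\in E\ :\ c_{e'}(T)=T'\}
\]
is an $N_G(T)$-torsor over $R$, and $e\in E'(K)$. The quotient $E'/T$ is finite \'etale over the normal domain $R$, so the image of $e$ extends to an $R$-point of $E'/T$. Let $E_0\subset E'$ be the fibre over this point.
\end{proof}

\begin{lemma}\label{tori}
For a torus $T$ over a Pr\"ufer domain $R$ with finite spectrum, $H^1(R,T)\to H^1(\Frac R,T)$ is injective.
\end{lemma}

\begin{proof}
We may assume that $R$ is not a field. Choose a maximal ideal $\fm$ and a $\varpi\in\fm$ that lies in no other prime. By induction on the number of primes, it suffices to show that $H^1(R,T)\to H^1(R[1/\varpi],T)$ is injective.

The torus descends to a normal Noetherian subring of $R$, so it is split by a connected finite \'etale Galois cover $R\to S$ \cite[expos\'e X, 5.16]{SGA3}. Let $\Gamma$ be the Galois group and $\Lambda$ the cocharacter lattice. The semilocal domains $S$ and $S'=S[1/\varpi]$ have trivial Picard groups, so our map is
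\[
H^1(\Gamma,\Lambda\otimes S^\times)\to H^1(\Gamma,\Lambda\otimes S'^\times).
\]
Putting $\Theta=S'^\times/S^\times$, we must show that $(\Lambda\otimes S'^\times)^\Gamma\to(\Lambda\otimes\Theta)^\Gamma$ is surjective.

As $\Pic S=0$, the group $\Theta$ consists of all Cartier divisors of $S$ supported over $\fm$. So $\Theta=\bigoplus_{\fn\mid\fm}\Theta_\fn$ with $\Theta_\fn=S_\fn[1/\varpi]^\times/S_\fn^\times$, and $\Gamma$ permutes the summands transitively. Fix $\fn$, with stabilizer $\Gamma'$. By Lemma \ref{basic}\ref{gauss}, $\Theta_\fn$ lies in the value group of $R_\fm$, so it is torsion-free and $\Gamma'$ acts trivially on it. Therefore
\[
(\Lambda\otimes\Theta)^\Gamma\simeq(\Lambda\otimes\Theta_\fn)^{\Gamma'}=\Lambda^{\Gamma'}\otimes\Theta_\fn,
\]
and the left side is generated by the traces $\sum_{\gamma\in\Gamma/\Gamma'}\gamma(\lambda\otimes\theta)$ with $\lambda\in\Lambda^{\Gamma'}$ and $\theta\in\Theta_\fn$. By Hilbert's Theorem 90, $H^1(\Gamma',S^\times)\subset\Pic(S^{\Gamma'})=0$, so $\theta$ lifts to a $\Gamma'$-invariant $a\in S'^\times$. The trace of $\lambda\otimes a$ is the required lift.
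\end{proof}

\begin{proof}[Proof of Theorem \ref{prufer}]
The $T$-torsor $E_0\subset E$ of Proposition \ref{reduction} has a $K$-point, hence an $R$-point by Lemma \ref{tori}.
\end{proof}

\section{Geometric lemmata}\label{sec:geom}

The two results of this section involve no groups. The first will carry a torsor from a smooth scheme to an open of an affine space.

\begin{prop}\label{square}
Let $R$ be a Pr\"ufer domain with finite spectrum. Suppose given
\begin{itemize}
\item[--] a smooth affine $R$-scheme $X$ of pure relative dimension $d>0$,
\item[--] a reduced closed subscheme $Y\subset X$ whose fibres have dimension $<d$, and
\item[--] a semilocal $R$-algebra $A$ and a point $x\in X(A)$.
\end{itemize}
Then there are an open $W\subset\bA^m_R$ with $m>0$, a closed subscheme $D\subset W$ whose fibres have dimension $<m$, and $R$-morphisms $X\xleftarrow{\,p\,}N\xrightarrow{\,f\,}W$ such that
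\begin{enumerate}
\item\label{sq1} $f$ is \'etale, $p^{-1}(Y)=f^{-1}(D)$, and $f^{-1}(D)\to D$ is an isomorphism;
\item\label{sq2} $x$ lifts to $N(A)$, and $(W\setminus D)(A)\ne\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
Embed $X$ as a closed subscheme of $\bA^n_R$, and let $\ov Y\subset\bP^n_R$ be the reduced closure of $Y$. Then $\ov Y\cap\bA^n_R=Y$, and the fibres of $\ov Y$ have dimension $<d$ by Lemma \ref{basic}\ref{closure}. Let $P\simeq\bA^m_R$ be the space of tuples $h=(h_1,\dots,h_d)$ of forms on $\bP^n_R$ of positive degrees $r_1,\dots,r_d$, to be chosen later. We also view the $h_i$ as polynomials on $\bA^n_R$.

\emph{The square.} Define
\begin{align*}
I&=\{(y,h)\in X\times P\ :\ h(y)=0,\text{ and }dh_1,\dots,dh_d\text{ form a basis of }\Omega^1_{X/R}\text{ at }y\},\\
J&=\{(y,h)\in\ov Y\times P\ :\ h(y)=0\}.
\end{align*}
The map $I\to P$ is \'etale by the Jacobian criterion, and $J\to P$ is proper. The intersection $I\cap J$ is an open subscheme of $J$, and it is the preimage of $Y$ in $I$. The fibres of $J\to\ov Y$ are linear spaces of dimension $m-d$, so the $R$-fibres of $J$ have dimension $<m$.

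Let $W$ be the set of $h\in P$ for which the fibre $J_h$ is either empty or a single reduced $k_h$-rational point lying in $I$. This condition is insensitive to extensions of $k_h$. Over a small enough neighbourhood of such an $h$, properness shows that $J$ is finite and contained in $I$, and Nakayama's lemma then shows that $J\to P$ is a closed immersion. So $W$ is open, $J_W\subset I_W$, and $J_W$ maps isomorphically onto a closed subscheme $D\subset W$.

Thus $J_W$ is a section of the \'etale map $I_D\to D$, so it is open in $I_D$. Let $N\subset I_W$ be the complement of the closed subset $I_D\setminus J_W$. The two projections $p$ and $f$ from $N$ satisfy \ref{sq1}, because $p^{-1}(Y)=J_W=f^{-1}(D)$.

\emph{The degrees.} Let $k$ run over the residue fields of the finitely many maximal ideals of $A$, and let $x_k\in X(k)$ be induced by $x$. Fix a basis $\omega_1,\dots,\omega_d$ of the cotangent space of $X_k$ at $x_k$. By induction on $i$, we choose a degree $r_i$, common to all $k$, and forms $h_i$ of that degree over each $k$, such that $h_i(x_k)=0$, $dh_i(x_k)=\omega_i$, and
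\[
Y_i=\bigl(\ov Y_k\cap\{h_1=\dots=h_i=0\}\bigr)\setminus\{x_k\}\quad\text{has dimension}<d-i.
\]
The bound holds for $i=0$. Given $Y_{i-1}$, pick a finite set $\Sigma$ of its closed points that meets each of its irreducible components. For all large $r_i$, a form of degree $r_i$ can be prescribed arbitrarily on $\Sigma$ and on the first infinitesimal neighbourhood of $x_k$. We give $h_i$ the required value and differential at $x_k$, and make it nonzero at each point of $\Sigma$.

At the last step $\Sigma=Y_{d-1}$, and we also choose a form $h'_d$ of degree $r_d$ that is nonzero at each point of $\Sigma\cup\{x_k\}$. Then $h=(h_1,\dots,h_d)$ has no zero on $\ov Y_k$ except possibly $x_k$, and $h'=(h_1,\dots,h_{d-1},h'_d)$ has none at all.

\emph{The points.} By construction, $h'\in(W\setminus D)(k)$ and $(x_k,h)\in I(k)$. In particular, $x_k$ is a reduced isolated point of $X_k\cap\{h=0\}$, so $J_h$ is either empty or the reduced point $x_k$. In both cases $(x_k,h)\in N(k)$. By the Chinese remainder theorem, the tuples $h$ and $h'$ for the various $k$ lift to $h,h'\in P(A)$. Subtracting the constants $h_i(x)$, which lie in the Jacobson radical of $A$, we arrange that $h(x)=0$. Then $(x,h)\in N(A)$ and $h'\in(W\setminus D)(A)$, since the remaining conditions are open and hold at the closed points of $\Spec A$.
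\end{proof}

The second result joins two points by a rational curve that avoids a subset of codimension two. Allowing curves of any degree makes it valid for all residue fields.

\begin{lemma}\label{curve}
Let $A$ be a semilocal ring, let $m>0$, and let $Z\subset\bP^m_A$ be a closed subset of codimension $\ge2$ in each closed fibre. For any two $A$-points $a,b$ of $\bP^m_A\setminus Z$, there is an $A$-morphism $\varphi\colon\bP^1_A\to\bP^m_A\setminus Z$ with $\varphi(0)=a$ and $\varphi(\infty)=b$.
\end{lemma}

\begin{proof}
Represent $a$ and $b$ by unimodular vectors in $A^{m+1}$. Let $k$ be the residue field of a maximal ideal, and let $C\subset\bA^{m+1}_k$ be the cone over $Z_k$, with the origin included, so that $\dim C<m$. We first find a $\psi\in k[t]^{m+1}$ of positive degree, with constant term $a$ and leading coefficient $b$, such that $\psi(\bA^1_k)\cap C=\emptyset$.

Choose linear coordinates $\bA^{m+1}_k=\bA^m_k\times\bA^1_k$ in which $b=(0,1)$, and write $a=(a',a'')$. Some form, of degree $\delta>0$ say, vanishes on $C$ but not at $b$. Up to a scalar it is monic in the last variable, so the geometric fibres of $C\to\bA^m_k$ have at most $\delta$ points. As $\dim C<m$, some nonzero polynomial $\Phi$ vanishes on the image of $C$ in $\bA^m_k$.

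Let $0\neq q\in k[t]$ vanish at $0$ and at the finitely many closed points of $\bA^1_k$ whose residue fields have at most $\delta$ elements. Since $qk[t]$ is an infinite subset of the domain $k[t]$, there is a $\psi'\in a'+qk[t]^m$ with $\Phi(\psi')\ne0$. For each zero $\tau\in\bA^1_k$ of $q\cdot\Phi(\psi')$, choose $c_\tau\in k_\tau$ with $(\psi'(\tau),c_\tau)\notin C$. If $q(\tau)=0$, we take $c_\tau=a''$. Otherwise, such a $c_\tau$ exists because $\#k_\tau>\delta$. Let $\psi''\in k[t]$ be monic, of positive degree exceeding that of $\psi'$, with $\psi''(\tau)=c_\tau$ for all these $\tau$. Then $\psi=(\psi',\psi'')$ is as required.

By substituting powers of $t$ for $t$, we give the $\psi$ for the various $k$ the same degree. We lift their intermediate coefficients simultaneously to obtain a $\psi\in A[t]^{m+1}$ of that degree, with constant term $a$ and leading coefficient $b$. Homogenize $\psi$. The locus in $\bP^1_A$ where it vanishes or defines a point of $Z$ is closed and misses the closed fibres, so it is empty. Hence $\psi$ defines the desired $\varphi$.
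\end{proof}

\section{Torsors under a constant group}\label{sec:main}

We now assemble the results of \S\S\ref{sec:purity}--\ref{sec:geom}.

\begin{proof}[Proof of Theorem \ref{main}]
A torsor over a semilocal ring of $X$ spreads out to an affine open of $X$. So it suffices to prove that $x^*E$ is trivial.

\emph{Step 0: reductions.} The scheme $X$ is reduced and irreducible, so it lies over the quotient of $R$ by a minimal prime. We replace $R$ by this quotient and then semilocalize it at the images of the closed points of $\Spec A$. Now $R$ is a semilocal Pr\"ufer domain.

For a finitely generated subfield $K_0\subset\Frac R$, the ring $R_0=R\cap K_0$ is a finite intersection of valuation rings of $K_0$ of finite rank. So it is a Pr\"ufer domain with finite spectrum \cite[chapitre VI, \S7, no.~1]{Bou}. The ring $R$ is the filtered union of these $R_0$. Hence $X$, $G$, $E$, and a trivialization of $E$ over a nonempty principal open all descend to some $R_0$. The descended smooth affine scheme $X_0$ is integral, because $\sO(X_0)\subset\sO(X)$ by flatness.

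We may therefore assume that $R$ has finite spectrum. Replacing $X$ by $X\times\bA^1$, the torsor by its pullback, and $x$ by $(x,0)$, we may also assume that $X$ has relative dimension $d>0$. Put $K=\Frac R$.

\emph{Step 1: $E$ is trivial on a fibrewise dense open.} Consider the semilocal ring of $X$ at the finitely many maximal points of its fibres. By Lemma \ref{basic}\ref{gauss}, it is a Pr\"ufer domain with finite spectrum, and its maximal ideals have infinite residue fields because $d>0$. By Theorem \ref{prufer}, $E$ is trivial over it. So $E$ is trivial away from a reduced closed subscheme $Y\subset X$ whose fibres have dimension $<d$.

\emph{Step 2: descent to affine space.} Take $X\xleftarrow{\,p\,}N\xrightarrow{\,f\,}W\supset D$ as in Proposition \ref{square}, with a lift $\tilde x\in N(A)$ of $x$ and a point $b\in(W\setminus D)(A)$. Fix a trivialization of $p^*E$ over $N\setminus f^{-1}(D)$. The schemes $N$ and $W\setminus D$ form an \'etale cover of $W$, and $N\times_WN$ is the union of two opens: the diagonal and the part over $W\setminus D$. So the trivialization defines a descent datum, which glues $p^*E$ to the trivial torsor over $W\setminus D$. Here we use that $G$ is defined over $R$. We obtain a $G$-torsor $\cE$ over $W$ that is trivial over $W\setminus D$ and satisfies $f^*\cE\simeq p^*E$. With $a=f(\tilde x)$, we have
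\[
a^*\cE\simeq x^*E,\qquad\text{and}\qquad b^*\cE\text{ is trivial}.
\]

\emph{Step 3: extension.} Let $\ov D$ be the closure of $D$ in $\bP^m_R$. Gluing $\cE$ along $W\setminus D$ to the trivial torsor over $\bP^m_R\setminus\ov D$, we extend it to the open $U=\bP^m_R\setminus(\ov D\setminus D)$. This open is dense in every fibre by Lemma \ref{basic}\ref{closure}. The generic fibre of its complement is the boundary of $D_K$ in $\bP^m_K$, which has dimension $\le m-2$. So $U$ is large. By Proposition \ref{extend}, $\cE$ extends to an open $U'\supset U$ whose complement has codimension $\ge2$ in every fibre.

\emph{Step 4: restriction to a rational curve.} By Lemma \ref{curve}, there is an $R$-morphism $\varphi\colon\bP^1_A\to U'$ with $\varphi(0)=a$ and $\varphi(\infty)=b$. Theorem \ref{P1}, applied to $\varphi^*\cE$, gives $a^*\cE\simeq b^*\cE$. Hence $x^*E$ is trivial.
\end{proof}

\end{document}
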